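\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\d{\delta}
\def\js{\mathrm{js}}
\def\jd{\mathrm{jd}}
\def\val{\mathrm{val}}
\def\Tet{\mathrm{Tet}}
\def\U{\mathrm{U}}
\def\lt{\mathrm{lt}}

\begin{document}

\title{Planar clustering and the complexity of Jones slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jones slope of a knot is the quadratic growth rate of the degree of its
colored Jones polynomial. We prove that computing it is NP-hard. For every
$\epsilon>0$ it is NP-hard even to approximate it within $c^{1-\epsilon}$
from a diagram with $c$ crossings, whereas an error of $c/4$ is trivial to
achieve. This holds for hyperbolic knots with a single Jones slope.

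The proof is an exact formula. To a weighted planar graph we attach a knot
whose Jones slope is half the value of an optimal clustering of the graph,
plus an explicit constant.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{Jones slopes}

Let $J_{K,n}(q)$ be the colored Jones polynomial of a knot $K$, normalized
to be $1$ for the unknot and indexed so that $J_{K,1}$ is the Jones
polynomial. By \cite{Ga2}, its maximal degree satisfies
$$
\d_K(n)=c_{K,2}(n)n^2+c_{K,1}(n)n+c_{K,0}(n)
$$
for large $n$, with periodic coefficients. Following \cite{GV}, we call the
values of $c_{K,2}$ the \emph{Jones slopes} of $K$, and we write $\js_K$ if
there is only one. Garoufalidis's Slope Conjecture \cite{Ga1} predicts that
four times a Jones slope is the boundary slope of an essential surface. The
minimal degree has slopes too. The \emph{Jones diameter} $\jd_K$ is the
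largest difference between a slope of the maximal degree and a slope of the
minimal degree.

If a diagram of $K$ has $c_+$ positive and $c_-$ negative crossings, all
these slopes lie in the interval $[-c_-/2,c_+/2]$. An endpoint is attained
when the diagram is adequate on the corresponding side \cite{FKP}. For other
diagrams one wants to know which slope the colored Jones polynomial selects,
a question raised in \cite{Ga3,LV}. We show that no rule that answers this
question can be carried out in polynomial time, even approximately, unless
$\mathrm P=\mathrm{NP}$.

\subsection{State sums and quadratic integer programming}

Garoufalidis and van der Veen \cite{GV} proposed to compute Jones slopes by
maximizing the degree of the summand of a fusion state sum. This is a
quadratic integer program, and they solved it for $2$-fusion knots. The method
has since been applied to families of pretzel knots \cite{LV} and Montesinos
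knots \cite{GLV}, and Lee \cite{Lee} treated near-alternating knots by skein
theory. There are also formulas for classes of cables \cite{KT} and Whitehead
doubles \cite{BMT}. In each of these cases the slope is a simple function of
the parameters of the family.

The Jones polynomial itself is hard to evaluate \cite{JVW} and to approximate
\cite{Ku}. This says nothing about the slope. Evaluation is already
$\#\mathrm P$-hard for alternating links, whose slopes are found by counting
crossings. Nor does the hardness of general quadratic programming apply
directly, because the programs that come from knots are very special (see
Remark~\ref{rem.convex}) and because their optimal terms may cancel.

\subsection{The knots $K(G,a)$}
\label{sub.knots}

Our tangles are drawn in a square, with one end at each corner. We write $TT'$
for $T$ placed to the left of $T'$, $T*T'$ for $T$ placed above $T'$, and
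$T^\perp$ for $T$ rotated by a quarter turn. Let $H$ be the one-crossing
tangle with Kauffman bracket
$$
H=q^{1/4}\,(\text{two horizontal arcs})+q^{-1/4}\,(\text{two vertical arcs}),
$$
and let $H^{-1}$ be the other crossing. Define a tangle with $32$ crossings by
\begin{equation}
\label{eq.W}
W=X^\perp, \qquad X=H^{6}\,(H^{-7}*H^{-19}).
\end{equation}

Let $G=(V,E)$ be a simple $2$-connected plane graph with $v\geq 3$ vertices.
Let $a:E\to\BZ$ be a weighting whose odd edges form a spanning tree. Write
$a(I)=\sum_{e\in I}a_e$ for $I\subset E$, and put
$$
|a|=\sum_{e\in E}|a_e|, \qquad M=64v^2(|a|+1).
$$
Place a square at the midpoint of each edge $e$, so that $e$ crosses it from
top to bottom, and join the corners as in the medial graph of $G$. If every
square held two horizontal arcs, we would see one circle around each vertex.
Instead we fill the square at $e$ with
$$
T_e=W^{2M}H^{M-a_e}.
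$$
The result is a diagram $D(G,a)$ with $c=65M|E|-a(E)$ crossings. It represents
a hyperbolic knot $K(G,a)$, as we check in Lemma~\ref{lem.top}.

The \emph{clustering value} $\val(G,a)$ is the maximum, over all partitions of
$V$, of the total weight of the edges that have both ends in the same part.

\subsection{Our results}

\begin{theorem}
\label{thm.1}
The knot $K=K(G,a)$ has exactly one Jones slope, namely
\begin{equation}
\label{eq.js}
\js_K=\frac{c_+}{2}-6M|E|+\frac12\val(G,a),
\end{equation}
where $c_+$ is the number of positive crossings of $D(G,a)$. The linear
coefficient $c_{K,1}$ is also constant.
\end{theorem}

Computing the clustering value of a planar graph is NP-hard \cite{VPJ,BKKZ}.
This leads to our main result.

\begin{theorem}
\label{thm.2}
Fix $\epsilon>0$. Given a diagram of a knot $K$ with $c$ crossings, it is
NP-hard to compute $\js_K$ with additive error at most $c^{1-\epsilon}$. The
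same is true of $\jd_K$. Both statements hold under the promise that $K$ is
hyperbolic and has a single Jones slope, and that the diagram is semi-adequate
with at least six crossings in every twist region.
\end{theorem}

The exponent is optimal, since the midpoint of $[-c_-/2,c_+/2]$ is within
$c/4$ of every slope. Multiplicative approximation is hard as well.

\begin{theorem}
\label{thm.3}
Fix $\epsilon>0$. Given a diagram of a knot $K$ with $c$ crossings, it is
NP-hard to distinguish between the following cases:
\begin{itemize}
\item[(a)] $K$ has no positive Jones slope;
\item[(b)] $K$ has a single Jones slope, and $\js_K\geq c^{1-\epsilon}$.
\end{itemize}
\end{theorem}

\begin{remark}
\label{rem.convex}
Here is the reason for the tangle $W$. Suppose each $T_e$ were a long twist
region $H^{t_e}$. The main part of the quadratic program would be to maximize
$\sum t_ek_e^2$ over $0\leq k_e\leq n$, where no $k_e$ may exceed the sum of
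the other variables on a cycle through $e$. This looks indefinite, but in the
variables $k_e^2$ it asks to maximize a linear function on a convex set. The
tangle $W$ destroys this hidden convexity. The degree of the eigenvalue of
$W^2H$ has two peaks, at $k=0$ and $k=n$, whose heights agree to leading
order. Many copies of $W^2H$ therefore turn $k_e$ into a Boolean variable.
\end{remark}

\begin{remark}
Our proofs neither use nor establish the Slope Conjecture. They also do not
decide whether a knot can have more than one Jones slope, a point left open in
\cite{GV}.
\end{remark}

\section{The colored Jones polynomial of $K(G,a)$}

\subsection{A state sum}

We use Kauffman bracket skein theory over $\BQ(q^{1/4})$ with $A=q^{-1/4}$.
Colored trivalent graphs are evaluated with Jones--Wenzl idempotents $f_m$ on
their edges, as in \cite{KL,MV}. This differs by quantum factorials from the
normalization in \cite{GV}. Let
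$$
[m]=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}},\qquad
\U(m)=(-1)^m[m+1],\qquad \mu(m)=(-1)^mq^{-m(m+2)/4}.
$$
The theta graph and the tetrahedron evaluate to
\begin{align*}
\Theta(x+y,y+z,z+x)&=(-1)^{x+y+z}
\frac{[x+y+z+1]!\,[x]!\,[y]!\,[z]!}{[x+y]!\,[y+z]!\,[z+x]!},\\
\Tet&=\frac{\prod_{i,j}[S_j-R_i]!}{\prod_{r=1}^6[m_r]!}
\sum_{s=\max R_i}^{S_1}
\frac{(-1)^s[s+1]!}{\prod_i[s-R_i]!\,\prod_j[S_j-s]!}.
\end{align*}
Here $m_1,\dots,m_6$ are the colors of the tetrahedron, $R_1,\dots,R_4$ are
their half-sums at the four vertices, and $S_1\leq S_2\leq S_3$ are their
half-sums along the three $4$-cycles.

Fix a color $n$ and abbreviate $\Theta_k=\Theta(n,n,2k)$. For $0\leq k\leq n$,
consider the graph in the square that fuses the two left ends into a
horizontal edge of color $2k$ and then splits this edge into the two right
ends. Let $P_k$ be this graph times $\U(2k)/\Theta_k$. The $P_k$ are orthogonal
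idempotents of trace $\U(2k)$. A tangle $T$ colored by $n$, with blackboard
framing, can be written uniquely as
$$
T=\sum_{k=0}^n\lambda_T(k)P_k .
$$
Thus $\lambda_{TT'}=\lambda_T\lambda_{T'}$. The standard fusion rules
\cite{KL,MV} give
\begin{align}
\label{eq.H}
\lambda_H(k)&=(-1)^{n-k}q^{k(k+1)/2-n(n+2)/4},\\
\label{eq.rot}
\lambda_{T^\perp}(k)&=\sum_{l=0}^n\rho(k,l)\lambda_T(l),
&\rho(k,l)&=\frac{\U(2l)\Tet_{k,l}}{\Theta_k\Theta_l},\\
\label{eq.stack}
\lambda_{T*T'}(l)&=\sum_{i,j}\tau(i,j,l)\lambda_T(i)\lambda_{T'}(j),
&\tau(i,j,l)&=\frac{\U(2i)\U(2j)\Tet_{i,j,l}^2}
{\Theta_i\Theta_j\Theta_l\,\Theta(2i,2j,2l)}.
\end{align}
The tetrahedron $\Tet_{k,l}$ has colors $2k,2l$ on two opposite edges. The
tetrahedron $\Tet_{i,j,l}$ has colors $2i,2j,2l$ at one vertex. All their other
edges have color $n$. The last sum is over those $0\leq i,j\leq n$ for which
$(i,j,l)$ satisfies the triangle inequalities. To obtain \eqref{eq.rot} and
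\eqref{eq.stack}, multiply by $P_l$ or $P_k$ and take the trace. The graph that
appears is a tetrahedron in the first case and a triangular prism in the second.

A \emph{state} is a vector $k\in\{0,\dots,n\}^E$. Let $N(k)$ be the evaluation
of the planar network obtained by putting $P_{k_e}$ in the square at each edge
$e$. If $w$ is the writhe of $D(G,a)$, then
\begin{equation}
\label{eq.sum}
J_{K(G,a),n}(q)=\frac{\mu(n)^{-w}}{\U(n)}\sum_kS(k),
\qquad S(k)=N(k)\prod_{e\in E}\lambda_{T_e}(k_e).
\end{equation}

\subsection{The leading term of the building blocks}

For $f\in\BQ(q^{1/4})$, let $\d(f)$ and $\lt(f)$ be the exponent and the
coefficient of the leading term of $f$ at $q=\infty$, with $\d(0)=-\infty$.

\begin{lemma}
\label{lem.blocks}
For admissible colors we have
\begin{gather*}
\d(\U(m))=\frac m2,\qquad
\d(\Theta(m_1,m_2,m_3))=\frac{m_1+m_2+m_3}{4},\\
\d(\Tet)=\frac{S_1-(S_2-S_1)(S_3-S_1)}{2}.
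\end{gather*}
The leading coefficients are $(-1)^m$, $(-1)^{(m_1+m_2+m_3)/2}$ and
$(-1)^{S_1}$, respectively.
\end{lemma}

\begin{proof}
This is the calculation of \cite[Sec.~2.2]{GV} in our normalization. The
leading term of $[m]!$ is $q^{(m^2-m)/4}$, which gives the claims for $\U$ and
$\Theta$.

Put $\Sigma=\sum m_r=\sum R_i=\sum S_j$. For $s<S_1$, passing from $s$ to $s+1$
raises the degree of the summand of $\Tet$ by $\Sigma-3s-1>0$. So the term
$s=S_1$ dominates. The linear parts of the degrees of all the factorials add up
to $S_1/2$. Using
$$
2\sum R_i^2-\sum m_r^2=4(S_1S_2+S_1S_3+S_2S_3)-\Sigma^2,
$$
the quadratic parts add up to $-(S_2-S_1)(S_3-S_1)/2$.
\end{proof}

For $\Tet_{k,l}$ the numbers $S_j$ are $2n$, $n+k+l$, $n+k+l$. For
$\Tet_{i,j,l}$ they are $n+i+j$, $n+i+l$, $n+j+l$. Hence
\begin{align}
\label{eq.drho}
\d(\rho(k,l))&=-\frac n2+l-\frac{d(d+1)}2,\qquad d=\max\{0,k+l-n\},\\
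\label{eq.dtau}
\d(\tau(i,j,l))&=-\frac n2+i+j-x-(x-y)(x-z),
\end{align}
where $x\geq y\geq z$ are the numbers $i,j,l$ in decreasing order.

\subsection{The leading term of the planar network}

Replace every Jones--Wenzl idempotent in the network of a state $k$ by the
identity. This leaves a collection of circles in the plane. Let $\sigma(k)$ be
their number, and put
$$
\nu(k)=\frac12\Big(\sigma(k)-\sum_{e\in E}(n-k_e)\Big).
$$
Call $I\subset E$ \emph{closed} if every edge outside $I$ joins two different
components of the graph $(V,I)$. The closed sets are exactly the sets of edges
that lie within the parts of some partition of $V$. So
\begin{equation}
\label{eq.val}
\val(G,a)=\max\{a(I)\mid I\text{ is closed}\}.
\end{equation}
Let $k^I$ be the state that equals $0$ on $I$ and $n$ elsewhere. Let $b(I)$ be
the number of boundary circles of a regular neighborhood of $(V,I)$ in the
plane.

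Parts (b) and (d) of the next lemma use the adequacy argument for networks of
idempotents, as in Armond's work \cite{Ar}; see also \cite{Lee}.

\begin{lemma}
\label{lem.net}
\begin{itemize}
\item[(a)] If $e$ lies on a cycle of $G$ and $k_e$ exceeds the sum of $k$ over
the other edges of that cycle, then $N(k)=0$.
\item[(b)] $\d(N(k))\leq\nu(k)$ for every state $k$.
\item[(c)] $|\nu(k)-\nu(k')|\leq\sum_e|k_e-k'_e|$ for all states $k,k'$.
\item[(d)] If $I$ is closed, then
$$
\d(N(k^I))=\nu(k^I)=\frac n2\,(b(I)-|I|),\qquad
\lt(N(k^I))=(-1)^{n(b(I)+|I|)}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The cycle is a simple closed curve. It meets the network only in the edges
of color $2k_{e'}$, for $e'$ on the cycle. Expand the part of the network
inside the curve into crossingless matchings, keeping the idempotents of these
edges outside. More than half of the endpoints belong to $f_{2k_e}$. So every
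matching joins two of them, and is killed by $f_{2k_e}$.

(b) Let $e_i$ be the Temperley--Lieb generators. Wenzl's recursion is
$$
f_{m+1}=f_m-\frac{\U(m-1)}{\U(m)}f_me_mf_m,
$$
and the fraction has degree $-1/2$. By induction, $f_m$ is the identity plus a
linear combination of nonempty words in the $e_i$, in which a word of length
$r$ has a coefficient of degree at most $-r/2$. Expand every idempotent of the
network in this way. Inserting one generator changes the number of circles by
one, and each circle has degree $1/2$. So every term has degree at most
$\sigma(k)/2$. Finally, the factor $\U(2k_e)/\Theta_{k_e}$ in $P_{k_e}$ has
degree $-(n-k_e)/2$.

(c) Changing one $k_e$ by one changes the collection of circles by a single
saddle move, so it changes $\sigma$ by one.

(d) The circles of $k^I$ are $n$ parallel copies of each of the $b(I)$ boundary
circles. Since $I$ is closed, no circle passes twice through the same
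idempotent. In any term other than the identity term of the expansion in (b),
the first inserted generator therefore merges two circles. Such a term has
degree at most $\sigma(k^I)/2-1$, so the identity term $\U(1)^{nb(I)}$
dominates. The remaining factors are $1/\U(n)$ for $e\in I$, and $1$ for
$e\notin I$.
\end{proof}

\section{The leading term of the tangle $W$}

We begin with the tangle $X$ of \eqref{eq.W}. The quadratic program here is of
the type solved for pretzel knots by Lee and van der Veen \cite{LV}. What
matters is that the coefficient of $l^2$ below is strictly between $0$ and the
coefficient $1/2$ of a single crossing.

\begin{lemma}
\label{lem.X}
For $0\leq l\leq n$ we have
$$
\d(\lambda_X(l))=5n(n+2)-\frac n2+\frac{l^2}4-2l+\eta(l),
$$
where $\eta(l)\in\{\frac34,0,-\frac94\}$ depends only on $l$ modulo $4$, and
$\eta(0)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq.stack},
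$$
\lambda_X(l)=\lambda_H(l)^6\sum_{i,j}\tau(i,j,l)\,
\lambda_H(i)^{-7}\lambda_H(j)^{-19}.
$$
By \eqref{eq.H} and \eqref{eq.dtau}, the $(i,j)$ term has degree
$5n(n+2)-\frac n2+Q(i,j)$, where
$$
Q(i,j)=3l(l+1)-\tfrac72i(i+1)-\tfrac{19}2j(j+1)+i+j-x-(x-y)(x-z).
$$
We first show that all maximizers lie on the line $i+j=l$.

If $\max\{i,j\}>l$, then $x=\max\{i,j\}$ and $i+j-x=\min\{i,j\}$. So
$$
Q(i,j)\leq3l(l+1)-\tfrac72x(x+1)<3l(l+1)-\tfrac72l(l+1)=Q(l,0).
$$
If $i,j\leq l$ and $i+j>l$, then $i\geq1$ and $(i-1,j)$ is also in the range of
summation. In this case
$$
Q(i-1,j)-Q(i,j)=7i-1-(l-j)\geq6i>0.
$$

On the line $i+j=l$ all terms have the same leading coefficient, by
\eqref{eq.H} and Lemma~\ref{lem.blocks}. So a tie causes no cancellation.
There we have
$$
Q(l-j,j)=\frac{l^2}4-2l+\frac34-\frac34(4j-l+1)^2 .
$$
The minimum of $|4j-l+1|$ over $0\leq j\leq l$ is the distance from $l-1$ to
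$4\BZ$. This distance is $0$, $1$ or $2$, and it is $1$ for $l=0$.
\end{proof}

Now put $\kappa=5n(n+2)-n$ and define
$$
\psi(k)=2\big(\d(\lambda_W(k))-\kappa\big)+\frac{k(k+1)}2 .
$$
Up to a term independent of $k$, this is the degree of $\lambda_{W^2H}(k)$.
The next lemma exhibits its two peaks.

\begin{lemma}
\label{lem.W}
For $n>32$ we have
\begin{itemize}
\item[(a)] $\psi(0)=\frac{n^2}2-2n+2\eta(n)$ and $\psi(n)=\frac{n(n+1)}2$;
\item[(b)] $\psi(k)=\psi(0)-\frac{k(k+1)}2$ for $0\leq k\leq\frac n8$;
\item[(c)] $\psi(k)\leq\frac{n^2}2-\frac{k(k-1)}2$ for $0\leq k\leq\frac n2$;
\item[(d)] $\psi(n-j)\leq\psi(n)-\frac{jn}4$ for $0\leq j\leq\frac n2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq.rot}, \eqref{eq.drho} and Lemma~\ref{lem.X}, the $l$-th term of
$\lambda_W(k)$ has degree $\kappa+\Phi(k,l)$, where
$$
\Phi(k,l)=\frac{l^2}4-l+\eta(l)-\frac{d(d+1)}2,\qquad d=\max\{0,k+l-n\}.
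$$

Suppose $k\leq n/8$. For $1\leq j\leq n$ we have
$$
\Phi(k,n)-\Phi(k,n-j)\geq\frac{j(2n-j)}4-j-3-jk\geq j\Big(\frac n8-4\Big)>0 .
$$
So $l=n$ is the unique maximizer, and $d=k$ there. This gives (b) and the
value of $\psi(0)$.

Suppose $k=n$. Then $d=l$, so $\Phi(n,0)=0$, while
$\Phi(n,l)\leq-\frac{l^2}4-\frac{3l}2+\frac34<0$ for $l\geq1$. So $l=0$ is the
unique maximizer, which gives the value of $\psi(n)$.

For (c) and (d) only upper bounds are needed, so cancellation does no harm.
Write $j=n-k$. Then
$$
\Phi(k,l)\leq\frac{l^2}4-\frac12\max\{0,l-j\}^2 .
$$
As a function of a real variable $l\geq0$, the right side increases on
$[0,2j]$ and takes its maximum value $j^2/2$ at $l=2j$. If $k\leq n/2$, then
$n\leq2j$, so $\Phi(k,l)\leq\frac{n^2}4-\frac{k^2}2$ for all $l\leq n$. This is
(c). If $j\leq n/2$, then
$$
\psi(n-j)\leq j^2+\frac{(n-j)(n-j+1)}2
\leq\psi(n)-\frac{j(2n-3j)}2\leq\psi(n)-\frac{jn}4,
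$$
which is (d).
\end{proof}

\section{Proof of Theorem \ref{thm.1}}

Throughout this section $G$ and $a$ are fixed and $n$ is large. Implied
constants may depend on $G$ and $a$, but not on the state. Let
$$
B(n)=2M|E|\,\kappa-\big(M|E|-a(E)\big)\frac{n(n+2)}4 .
$$
From the definitions of $T_e$ and $\psi$,
\begin{equation}
\label{eq.dS}
\d(S(k))=B(n)+\sum_{e\in E}
\Big(M\psi(k_e)-a_e\frac{k_e(k_e+1)}2\Big)+\d(N(k)).
\end{equation}
Given a state $k$, call an edge \emph{low} if $k_e\leq n/(8v)$ and \emph{high}
if $k_e\geq n/2$. We divide the states with $S(k)\neq0$ into three cases.

\begin{center}
\begin{tabular}{|c|c|c|} \hline
Case 1 & Case 2 & Case 3 \\ \hline
some edge is neither & all edges are low or high, & $k\in\{0,n\}^E$ \\
low nor high & and $k\notin\{0,n\}^E$ & \\ \hline
\end{tabular}
\end{center}

We show that each state in the first two cases has smaller degree than some
state in Case 3, and then rule out cancellation in Case 3.

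\subsection{Case 1: an edge that is neither low nor high}

By Lemma~\ref{lem.W}(c),(d), every edge has $\psi(k_e)\leq n^2/2+O(n)$. An edge
that is neither low nor high has
$\psi(k_e)\leq n^2/2-n^2/(128v^2)+O(n)$. Lemma~\ref{lem.net} gives
$\d(N(k))\leq O(n)$. Therefore
$$
\d(S(k))\leq B(n)+\Big(\frac{M|E|}2-\frac M{128v^2}+\frac{|a|}2\Big)n^2+O(n)
=B(n)+\frac{M|E|-1}2\,n^2+O(n).
$$
On the other hand, the set $E$ is closed. So Lemmas~\ref{lem.net}(d) and
\ref{lem.W}(a) give
$$
\d(S(k^E))=B(n)+\frac{M|E|}2\,n^2+O(n).
$$
Hence $\d(S(k))<\d(S(k^E))$ for large $n$.

\subsection{Case 2: rounding a state}

Suppose every edge is low or high, and let $I$ be the set of low edges. The sum
of $k$ along a simple path in $I$ is less than $n/8$. Since $N(k)\neq0$,
Lemma~\ref{lem.net}(a) shows that no such path joins the ends of a high edge.
So $I$ is closed. By Lemma~\ref{lem.net}(b)--(d),
$$
\d(N(k))\leq\d(N(k^I))+\sum_e|k_e-k^I_e| .
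$$
Substitute this in \eqref{eq.dS} and compare $k$ with $k^I$ edge by edge. By
Lemma~\ref{lem.W}(b), a low edge with $k_e=j\geq1$ contributes at most
$$
-(M-|a|)\frac{j(j+1)}2+j<0
$$
to $\d(S(k))-\d(S(k^I))$. By Lemma~\ref{lem.W}(d), a high edge with $k_e=n-j$
and $j\geq1$ contributes at most
$$
-\frac{Mjn}4+|a|\,jn+j<0 .
$$
The other edges contribute $0$. Hence $\d(S(k))<\d(S(k^I))$ unless $k=k^I$.

\subsection{Case 3: the Boolean states}

By Lemma~\ref{lem.net}(a), the states in this case are the $k^I$ with $I$
closed. Put
\begin{align*}
C(n)&=B(n)+\big(M|E|-a(E)\big)\frac{n(n+1)}2,\\
\beta(I)&=a(I)+b(I)-(5M+1)|I| .
\end{align*}
Lemma~\ref{lem.W}(a) gives $\psi(0)-\psi(n)=-\frac{5n}2+O(1)$. So
\eqref{eq.dS} and Lemma~\ref{lem.net}(d) give
\begin{equation}
\label{eq.boolean}
\d(S(k^I))=C(n)+\frac{a(I)}2n^2+\frac{\beta(I)}2n+O(1).
\end{equation}

Next we find the sign of the leading coefficient. The factors
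$\lambda_W(k_e)^{2M}$ are nonzero squares, so their leading coefficients are
positive. Also $\lt(\lambda_H(n))=1$ and $\lt(\lambda_H(0))=(-1)^n$. Together
with Lemma~\ref{lem.net}(d), this shows that $\lt(S(k^I))$ has the sign
\begin{equation}
\label{eq.sign}
(-1)^{n(M|I|-a(I)+b(I)+|I|)}=(-1)^{n\beta(I)} .
\end{equation}

Let $(a^*,\beta^*)$ be the lexicographically largest value of
$(a(I),\beta(I))$ over the closed sets. By \eqref{eq.val}, $a^*=\val(G,a)$. For
large $n$, Cases 1 and 2 and \eqref{eq.boolean} show that every term of maximal
degree in \eqref{eq.sum} is an $S(k^I)$ with
$(a(I),\beta(I))=(a^*,\beta^*)$. There may be many such terms, but by
\eqref{eq.sign} their leading coefficients have the same sign. So they do not
cancel, and
$$
\d_K(n)=\frac{w\,n(n+2)}4-\frac n2+C(n)
+\frac{\val(G,a)}2n^2+\frac{\beta^*}2n+O(1).
$$
Thus $c_{K,2}$ and $c_{K,1}$ are constant. The coefficient of $n^2$ in $C(n)$
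is
$$
10M|E|+\frac{M|E|-a(E)}4=\frac c4-6M|E| .
$$
Since $w+c=2c_+$, this proves \eqref{eq.js}. \qed

\section{The topology and geometry of the knots $K(G,a)$}

\begin{lemma}
\label{lem.top}
\begin{itemize}
\item[(a)] $D(G,a)$ is the diagram of a knot.
\item[(b)] The diagram is prime and twist-reduced, with at least six crossings
in every twist region. The knot is hyperbolic.
\item[(c)] The diagram is adequate on the side of the minimal degree. Hence
$\jd_K=\js_K+c_-/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $7$ and $19$ are odd, $H^{-7}*H^{-19}$ has no closed component, and
its two left ends are joined to each other. The same holds for $X$. So $W$
connects its ends like two horizontal arcs. As $M$ is even, $T_e$ connects its
ends like two horizontal arcs if $a_e$ is even, and like a crossing if $a_e$ is
odd. The circles around the vertices of $G$ are therefore joined along a
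spanning tree, and they form one component.

(b) Let $\Gamma$ be the Tait graph of $D(G,a)$ whose vertices include $V$.
Placing tangles side by side corresponds to parallel composition of graphs,
stacking corresponds to series composition, and a quarter turn corresponds to
planar duality. So $W$ corresponds to a path of length $6$, followed by two
parallel paths of lengths $7$ and $19$. We obtain $\Gamma$ by replacing each
edge $e$ of $G$ with $2M$ parallel copies of this graph, next to a bundle of
$M-a_e$ parallel edges.

The graph $\Gamma$ is $2$-connected, so the diagram is prime. The twist regions
are the bundles and the paths of lengths $6$, $7$ and $19$. To see that the
diagram is twist-reduced, we check that any two edges forming a cycle or a cut
of $\Gamma$ lie in one twist region. Since $G$ is simple, every $2$-cycle lies
in a bundle. Two vertices of degree at least three cannot be separated by
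deleting two edges, so every $2$-edge cut lies in one of the paths.

By \cite[Thm.~1.4]{FP}, a link is hyperbolic if it has a prime, twist-reduced
diagram with at least two twist regions and at least six crossings in each.
This applies to $D(G,a)$.

(c) Consider the Kauffman state that chooses the coefficient $q^{-1/4}$ at
every crossing. Its circles bound a neighborhood of the spanning subgraph
$\Gamma_0\subset\Gamma$ whose edges are the bundles and the paths of lengths
$7$ and $19$. Each edge of $\Gamma_0$ lies on a cycle of $\Gamma_0$. Each other
edge of $\Gamma$ has an end that is isolated in $\Gamma_0$. So the two arcs at
every crossing lie on different state circles, which is adequacy. By
\cite[Lem.~6]{FKP}, the minimal degree of $J_{K,n}$ is then
$-\frac{c_-}2n^2+O(n)$.
\end{proof}

\section{Proof of Theorems \ref{thm.2} and \ref{thm.3}}

\subsection{The reduction from planar clustering}

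We use the following result of Voice, Polukarov and Jennings
\cite[Thm.~2]{VPJ}. It was found independently in \cite{BKKZ}. For the size of
the weights, see also \cite[Prop.~10]{GZ}.

\begin{theorem}[\cite{VPJ}]
\label{thm.VPJ}
Given a planar graph $G$, integer edge weights $a^0$ of polynomially bounded
absolute value, and an integer $r$, it is NP-hard to decide whether
$\val(G,a^0)\geq r$.
\end{theorem}

Take an instance $(G,a^0,r)$. We may assume that $|r|\leq|a^0|$. After merging
parallel edges and adding edges of weight zero, we may also assume that $G$ is
a simple plane triangulation. Choose a spanning tree of $G$. For an integer
$L\geq v$, put
$$
a_e=\begin{cases}4La^0_e+1&\text{if $e$ is in the tree},\\
4La^0_e&\text{otherwise}.\end{cases}
$$
Then $0\leq\val(G,a)-4L\,\val(G,a^0)\leq L$. Let $K=K(G,a)$, and let
$s_0=c_+/2-6M|E|$, a number that is read off the construction.
Theorem~\ref{thm.1} gives
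\begin{equation}
\label{eq.gap}
\begin{aligned}
\val(G,a^0)\geq r\quad&\Longrightarrow\quad\js_K\geq s_0+2Lr,\\
\val(G,a^0)<r\quad&\Longrightarrow\quad\js_K\leq s_0+2Lr-\tfrac32L .
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thm.2}}

We may assume $\epsilon<1$. The diagram $D(G,a)$ has $c\leq PL$ crossings,
where $P\geq v$ is an integer that is polynomial in the size of the instance
and independent of $L$. Choose $L=(2P)^{\lceil1/\epsilon\rceil}$. Then the
diagram is constructed in polynomial time, and
$$
c^{1-\epsilon}\leq PL^{1-\epsilon}\leq L/2 .
$$
By \eqref{eq.gap}, an approximation of $\js_K$ with error at most
$c^{1-\epsilon}$ decides the instance. By Lemma~\ref{lem.top}(c), so does such
an approximation of $\jd_K$. The promises in the theorem hold by
Theorem~\ref{thm.1} and Lemma~\ref{lem.top}. \qed

\subsection{Proof of Theorem \ref{thm.3}}

We move the threshold in \eqref{eq.gap} to zero by taking a twisted Whitehead
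double. Degrees of such doubles were studied in \cite{BMT}. The short
calculation below is all that we need.

Let $t=4(s_0+2Lr-L)$, which is an integer. By \eqref{eq.gap}, the number
$\alpha=4\,\js_K-t$ is at least $4L$ if $\val(G,a^0)\geq r$, and is negative
otherwise.

Cut $D(G,a)$ open, and let $Y$ be the tangle formed by its blackboard
$2$-parallel. Then
$$
\lambda_Y(k)=\mu(2k)^wJ_{K,2k}(q)=q^{-wk(k+1)}J_{K,2k}(q).
$$
Let $Z=(H^{-2})^\perp$ be a clasp. By \eqref{eq.H} and \eqref{eq.drho}, the term
$l=0$ is the unique term of maximal degree in the sum \eqref{eq.rot} for
$\lambda_Z(k)$. So
$$
\d(\lambda_Z(k))=\frac{n(n+2)}2-\frac n2\qquad\text{for all }k .
$$

Let $K'$ be the knot obtained from $YH^{2(w-t)}Z$ by joining its two upper ends
and its two lower ends. The two strands are oppositely oriented in each of the
three factors, so the writhes of the factors are $0$, $2(w-t)$ and $-2$.
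Therefore
$$
J_{K',n}(q)=\frac{\mu(n)^2}{\U(n)}\sum_{k=0}^n
\U(2k)\,q^{-tk(k+1)}J_{K,2k}(q)\,\lambda_Z(k).
$$
Including the prefactor, the $k$-th term has degree
$$
\d_K(2k)-tk(k+1)+k-n=\alpha k^2+\alpha'k-n+O(1).
$$
Here $\alpha'$ is a constant and the error is bounded uniformly in $k$ and $n$,
because $c_{K,2}$ and $c_{K,1}$ are constant by Theorem~\ref{thm.1}.

If $\alpha<0$, then $\d_{K'}(n)\leq-n+O(1)$, so $K'$ has no positive Jones
slope. If $\alpha>0$, then for large $n$ the term $k=n$ is the unique term of
maximal degree. So $K'$ has the single Jones slope $\alpha\geq4L$.

The diagram of $K'$ has $c'=4c+2|w-t|+2\leq P'L$ crossings, where $P'\geq v$ is
again an integer that is polynomial in the size of the instance and independent
of $L$. As before we may assume $\epsilon<1$. With
$L=(2P')^{\lceil1/\epsilon\rceil}$ we have $(c')^{1-\epsilon}\leq L/2$. So $K'$
satisfies (b) if $\val(G,a^0)\geq r$, and satisfies (a) otherwise.
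Theorem~\ref{thm.VPJ} completes the proof. \qed

\end{document}
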